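\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{question}{Question}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dist}{dist}

\title[Convex sets of every countable order]{Convex sets of every countable order in duals of non-reflexive spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Silber showed that, with respect to iterated weak$^*$ derived sets, the dual of each non-reflexive Banach space has convex subsets of all finite orders and of order $\omega+1$. We give a short self-contained proof, which yields every countable order at once. For successor ordinals this recovers a theorem of Ostrovskii, and for limit ordinals it answers a question of Silber.
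\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Given a Banach space $X$ and a set $A\subseteq X^*$, write $A^{(1)}$ for the \emph{weak$^*$ derived set} of $A$, whose elements are the weak$^*$ limits of bounded nets from $A$:
\[
A^{(1)}=\bigcup_{n=1}^\infty\overline{A\cap nB_{X^*}}^{\,w^*}.
\]
The operation is iterated by putting $A^{(0)}=A$, $A^{(\beta+1)}=(A^{(\beta)})^{(1)}$, and $A^{(\beta)}=\bigcup_{\delta<\beta}A^{(\delta)}$ when $\beta$ is a limit ordinal. The first $\alpha$ with $A^{(\alpha+1)}=A^{(\alpha)}$ is called the \emph{order} of $A$. For convex $A$, the Krein--\v{S}mulyan theorem says that this is the stage at which the weak$^*$ closure of $A$ is reached.

For linear subspaces in duals of separable spaces the picture is classical. The order is countable and is never a limit ordinal (see \cite{HS,O87}), and Ostrovskii \cite{O87} realized all countable successor ordinals whenever the space is not quasi-reflexive. For convex sets the dividing line is reflexivity. By Mazur's theorem their order is at most $1$ when $X$ is reflexive, while in the dual of any other space there is a convex set of order greater than $1$ \cite{O11}. Silber \cite{S21} sharpened this as follows.

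\begin{thm}[Silber]
If $X$ is a non-reflexive Banach space, then each of the ordinals $1,2,3,\dots$ and $\omega+1$ is the order of some convex subset of $X^*$.
\end{thm}

Ostrovskii \cite{O23} then extended the theorem to all countable successor ordinals. Whether a countable limit ordinal can occur was asked in \cite[Section 3]{S21} and recorded as open in \cite{S23}; we know of no earlier answer. We prove the following statement, which contains both results and settles the limit case.

\begin{thm}
If $X$ is a non-reflexive Banach space, then every countable ordinal is the order of some convex subset of $X^*$.
\end{thm}

This is Theorem \ref{T:main} below. The sets in \cite{S21,O23} are convex hulls of vectors indexed by the branches of trees, and most of the work there goes into controlling limits of convex combinations. We use instead a cone of non-negative matrices, with one row for each ordinal, defined by one family of inequalities. Each derivation discards the inequalities of the lowest remaining level, which is checked by a single induction (Proposition \ref{P:cone}). Adding the positive part of the unit ball then gives exactly the required order, for successor and limit ordinals alike. No trees or basic sequences are needed.

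Several ingredients are borrowed. Lemma \ref{L:system} goes back to Pt\'ak \cite{P}, and we include the standard proof. The observation that positive functionals behave like elements of $\ell_1$ underlies \cite{O11,S21,O23}, and the lifting argument in Lemma \ref{L:transfer} is adapted from \cite[Lemma 1]{O11}. The device of tying each coordinate, with summable weights, to the sum of another block of coordinates comes from the construction of subspaces in \cite{O87}, where it appears as a tree of linear equations. Apart from textbook facts, everything we use is proved below. The scalars may be real or complex.

\section{Proof of the main result}

We regard $\ell_1$ as the dual of $c_0$ and denote by $K$ its cone of non-negative elements, which is weak$^*$ closed. On bounded subsets of $\ell_1$ the weak$^*$ topology is metrizable and agrees with the topology of coordinatewise convergence. Hence, for $D\subseteq K$, the set $D^{(1)}\subseteq K$ consists of the coordinatewise limits of bounded sequences from $D$. The first two lemmas reduce the theorem to a construction in $K$.

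\begin{lemma}\label{L:system}
For every non-reflexive Banach space $X$ there are vectors $z_n\in X$, functionals $z_n^*\in B_{X^*}$ and a constant $C$ such that $z_m^*(z_n)=\delta_{mn}$ and $\norm{z_1+\dots+z_n}\le C$ for all $m,n\in\N$.
\end{lemma}

\begin{proof}
Take $\Phi\in X^{**}$ with $\dist(\Phi,X)>1$, and put $C=\norm{\Phi}+1$ and $x_0=0$. We choose $z_n^*$ and $x_n$ recursively. Let $E=\operatorname{span}\{x_0,\dots,x_{n-1}\}$. Since $E^{\perp\perp}=E$, the Hahn--Banach theorem gives $\norm{\Phi|_{E^\perp}}=\dist(\Phi,E)>1$. So there is $z_n^*\in E^\perp\cap B_{X^*}$ with $\Phi(z_n^*)=1$. By Helly's lemma, $\Phi$ agrees on any finite subset of $X^*$ with some vector of $X$ of norm at most $C$. Let $x_n$ be such a vector for $\{z_1^*,\dots,z_n^*\}$. Then $z_m^*(x_n)$ equals $1$ for $m\le n$ and $0$ for $m>n$, so the vectors $z_n=x_n-x_{n-1}$ are as required.
\end{proof}

\begin{lemma}\label{L:transfer}
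Let $X$ be a non-reflexive Banach space and let $D\subseteq K$ be convex. Then some convex subset of $X^*$ has the same order as $D$.
\end{lemma}

\begin{proof}
With the system of Lemma \ref{L:system}, define linear maps
\[
Tx^*=\bigl(x^*(z_n)\bigr)_{n=1}^\infty\quad(x^*\in X^*),
\qquad
Sa=\sum_{n=1}^\infty a(n)z_n^*\quad(a\in\ell_1).
\]
Then $\norm{Sa}\le\norm{a}_1$ and $TSa=a$. We claim that
\begin{equation}\label{E:transfer}
\bigl(T^{-1}(E)\bigr)^{(1)}=T^{-1}\bigl(E^{(1)}\bigr)\qquad\text{for every }E\subseteq K.
\end{equation}

If $Tx^*\in K$, then $\norm{Tx^*}_1=\sup_n x^*(z_1+\dots+z_n)\le C\norm{x^*}$. Thus $T$ sends a bounded weak$^*$ convergent net in $T^{-1}(E)$ to a bounded net in $E$, which converges coordinatewise to the image of the limit. This proves the inclusion $\subseteq$.

Conversely, let $Tx^*=a$ be the coordinatewise limit of a bounded sequence $(a_k)$ in $E$. The bounded sequence $h_k=S(a_k-a)$ has a weak$^*$ cluster point $h$, and $Th=0$ because $Th_k=a_k-a\to0$ coordinatewise. So $T(x^*+h_k-h)=a_k\in E$, and $x^*$ is a weak$^*$ cluster point of the bounded sequence $(x^*+h_k-h)$. This proves \eqref{E:transfer}.

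Preimages commute with unions, so induction gives $(T^{-1}(D))^{(\beta)}=T^{-1}(D^{(\beta)})$ for all $\beta$. As $K$ lies in the range of $T$, distinct subsets of $K$ have distinct preimages. Therefore the convex set $T^{-1}(D)$ has the same order as $D$.
\end{proof}

We turn to the construction. Fix a countable ordinal $\alpha$ and relabel the coordinates of $\ell_1$ by the countably infinite set $[0,\alpha]\times\N$. An element $x\in K$ is now a matrix with entries $x(\gamma,j)\ge0$ and row sums
\[
s_\gamma(x)=\sum_{j=1}^\infty x(\gamma,j)\le\norm{x}_1 .
\]
Let $e_{\gamma,j}$ be the unit vectors and let $F$ be the set of finitely supported elements of $K$.

For each $0<\gamma\le\alpha$ choose ordinals $\gamma[1],\gamma[2],\ldots$ smaller than $\gamma$ as follows. If $\gamma$ is a successor, they are all equal to its predecessor. If $\gamma$ is a limit, they increase to $\gamma$. In both cases
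\begin{equation}\label{E:cofinal}
\beta<\gamma\quad\Longrightarrow\quad\gamma[j]\ge\beta\ \text{ for all sufficiently large }j.
\end{equation}
Consider the inequalities
\begin{equation}\label{E:ineq}
2^j\,x(\gamma,j)\le s_{\gamma[j]}(x)\qquad(0<\gamma\le\alpha,\ j\in\N),
\end{equation}
and call $\gamma[j]$ the \emph{level} of the inequality indexed by $(\gamma,j)$. For $\beta\le\alpha$ put
\[
A_\beta=\{x\in K:\ x\text{ satisfies all inequalities \eqref{E:ineq} of level at least }\beta\},
\]
and let $A=A_0$. The sets $A_\beta$ are convex cones and increase with $\beta$. All levels are smaller than $\alpha$, so $A_\alpha=K$.

\begin{prop}\label{P:cone}
For every $\beta\le\alpha$ we have $F\cap A_\beta\subseteq A^{(\beta)}\subseteq A_\beta$.
\end{prop}

\begin{proof}
We use induction on $\beta$, the case $\beta=0$ being trivial. Suppose that both inclusions hold for some $\beta<\alpha$.

Let $x\in A^{(\beta+1)}$. Then $x$ is the coordinatewise limit of a sequence $(x_k)$ in $A_\beta$ with $M=\sup_k\norm{x_k}_1<\infty$. Fix $\delta$ with $\beta<\delta\le\alpha$. By \eqref{E:cofinal} and \eqref{E:ineq} there is $j_0$ such that
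\begin{equation}\label{E:dom}
x_k(\delta,j)\le2^{-j}M\qquad\text{for all }j\ge j_0\text{ and all }k.
\end{equation}
By dominated convergence, $s_\delta(x_k)\to s_\delta(x)$. Hence the inequalities of level $\delta$ pass from the $x_k$ to $x$. As $\delta>\beta$ was arbitrary, $x\in A_{\beta+1}$.

Next, let $x\in F\cap A_{\beta+1}$. Put $c=\max_{\gamma,j}2^jx(\gamma,j)$ and $x_k=x+c\,e_{\beta,k}$. In an inequality of level at least $\beta$, the left-hand side belongs to a row $\gamma>\beta$, so it is the same for $x_k$ as for $x$. If the level exceeds $\beta$, the right-hand side is unchanged too. If the level is $\beta$, the right-hand side is $s_\beta(x_k)\ge c$. In either case $x_k$ satisfies the inequality, so $x_k\in F\cap A_\beta\subseteq A^{(\beta)}$. The sequence $(x_k)$ is bounded and tends to $x$ coordinatewise, whence $x\in A^{(\beta+1)}$.

Finally, let $\beta\le\alpha$ be a limit ordinal and assume the inclusions for all $\delta<\beta$. Then $A^{(\beta)}\subseteq\bigcup_{\delta<\beta}A_\delta\subseteq A_\beta$. An element $x\in F\cap A_\beta$ violates only finitely many of the inequalities, and their levels are below $\beta$. So $x\in F\cap A_\delta\subseteq A^{(\delta)}\subseteq A^{(\beta)}$ for some $\delta<\beta$.
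\end{proof}

\begin{lemma}\label{L:order}
Let $B=\{b\in K:\norm{b}_1\le1\}$. The convex set $D=A+B\subseteq K$ has order $\alpha$.
\end{lemma}

\begin{proof}
For any $E\subseteq K$ we have $(E+B)^{(1)}=E^{(1)}+B$. Indeed, $\supseteq$ is clear. For $\subseteq$, given a bounded convergent sequence $(a_k+b_k)$ with $a_k\in E$ and $b_k\in B$, use the weak$^*$ compactness of $B$ to pass to a subsequence along which $(b_k)$, and hence also $(a_k)$, converges. It follows by induction that $D^{(\beta)}=A^{(\beta)}+B$ for all $\beta$.

Since $A_\alpha=K$, Proposition \ref{P:cone} gives $D^{(\alpha)}\supseteq F+B=K$. Thus $D^{(\alpha)}=D^{(\alpha+1)}=K$.

Now let $\beta<\alpha$ and suppose that $2e_{\beta+1,1}\in D^{(\beta)}$. By Proposition \ref{P:cone}, $2e_{\beta+1,1}=a+b$ with $a\in A_\beta$ and $b\in B$. Both summands are non-negative, so $a=t\,e_{\beta+1,1}$ with $t\ge1$. But the inequality indexed by $(\beta+1,1)$ has level $\beta$, and for $a$ it reads $2t\le0$. This contradiction shows that $D^{(\beta)}\ne K=D^{(\alpha)}$, so the derived sets of $D$ do not stabilize before stage $\alpha$.
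\end{proof}

\begin{theorem}\label{T:main}
For every non-reflexive Banach space $X$ and every countable ordinal $\alpha$, the dual $X^*$ contains a convex set of order $\alpha$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{L:transfer} to the set $D$ of Lemma \ref{L:order}.
\end{proof}

Taking $\alpha=n\in\N$ and $\alpha=\omega+1$ gives Silber's theorem.

\section{Remarks and an open problem}

When $X$ is separable, every convex subset of $X^*$ has countable order (see \cite[Section 1]{O23}). So for separable non-reflexive $X$ the list in Theorem \ref{T:main} is complete: the orders of convex subsets of $X^*$ are precisely the countable ordinals.

The summand $B$ is what makes limit orders accessible. Without it, the cone $A$ has order $\alpha+1$ whenever $\alpha\ge1$. Indeed, $A^{(\alpha)}\supseteq F$, so $A^{(\alpha+1)}=K$. On the other hand, each $x\in A^{(\alpha)}$ lies in $A^{(\beta+1)}$ for some $\beta<\alpha$, so $x(\alpha,j)=O(2^{-j})$ by \eqref{E:dom}, and therefore $A^{(\alpha)}\ne K$. The last derivation is needed only to fill in tails of small norm, and $B$ supplies these from the start.

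Positivity is essential to the argument, since absolutely convex sets in duals of quasi-reflexive spaces have order at most $1$ \cite[Theorem 3]{O11}. In particular, the method does not decide the following.

\begin{question}
Let $X$ be a non-quasi-reflexive Banach space and $\alpha$ a countable limit ordinal. Must $X^*$ contain an absolutely convex set of order $\alpha$?
\end{question}

\end{document}
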